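# Sharp disorder thresholds for the equality of quenched and annealed rate functions of random walks in random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a random walk in an i.i.d. uniformly elliptic environment on $\mathbb Z^d$, $d\ge4$. Bazaes, Mukherjee, Ramírez and Saglietti proved that at low disorder its quenched and annealed rate functions agree on compact subsets of the open facets of the unit $\ell^1$ ball, and on compact subsets of its punctured interior. We show that, among compact subsets of the closed punctured ball, this holds exactly for those avoiding the faces of dimension at most two. We determine the order of the threshold disorder uniformly up to these faces, and its exact constant near the two-dimensional ones. On the boundary we prove a two-sided criterion valid at every disorder.

## 1. Introduction

### 1.1 Setting

Let $d\ge2$ and $\mathbb V=\{\pm e_1,\dots,\pm e_d\}$. Under $\mathbb P$, let $\omega(z,\cdot)$, $z\in\mathbb Z^d$, be i.i.d. probability vectors on $\mathbb V$ with $\omega(z,e)\ge\kappa>0$. The walk $X$ with these transition probabilities has quenched law $P_{0,\omega}$ and annealed law $P_0=\mathbb EP_{0,\omega}$.

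Varadhan [V] proved that $X_n/n$ satisfies annealed and quenched large deviation principles (LDPs). The rate functions $I_a\le I_q$ are deterministic and convex. They are finite and continuous on $\mathbb D=\{|x|_1\le1\}$ and infinite elsewhere.

Put
$$\alpha(e)=\mathbb E\,\omega(0,e),\qquad \xi(z,e)=\frac{\omega(z,e)}{\alpha(e)},\qquad \varepsilon=\operatorname{dis}(\mathbb P)=\max_e\|\xi(0,e)-1\|_\infty .$$
Throughout, $M\ge2$ satisfies $1/M\le\xi\le M$. One may take $M=1/\kappa$, or $M=2$ if $\varepsilon\le1/2$.

### 1.2 Previous results

To my knowledge, the best low-disorder results for i.i.d. environments are two theorems of Bazaes, Mukherjee, Ramírez and Saglietti. For $d\ge4$ and $\varepsilon<\varepsilon_0(d,\kappa,\mathcal K)$, they give $I_q=I_a$ on a compact set $\mathcal K$ in two cases:

- $\mathcal K\subset\partial\mathbb D$ and no point of $\mathcal K$ has a zero coordinate [B1, Theorem 2.1];
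- $\mathcal K\subset\operatorname{int}\mathbb D\setminus\{0\}$ [B2].

Neither identifies the size of the threshold, and together they do not cover a neighbourhood in $\mathbb D$ of any boundary point. Chen [C] treats mixing environments.

Yilmaz [Y] proved equality near the velocity under condition (T) for $d\ge4$, and strict inequality near some vertex of $\mathbb D$ for every random environment. Yilmaz and Zeitouni [YZ] proved strict inequality for space-time walks, away from the velocity in dimension $1+1$ and on a punctured neighbourhood of it in dimension $2+1$. They also treated a special class of static environments in $d=2,3$.

For two-dimensional directed polymers, the sharp constant in the free energy is due to Berger and Lacoin [BL], with refinements in [BCT, S]. Those results concern a fixed planar walk with site weights.

### 1.3 New results

For $x\in\mathbb D$, let $x_1^*\ge x_2^*\ge\cdots$ be the numbers $|x_i|$ in decreasing order, padded with zeros. Let $v_i=\operatorname{sgn}(x_i)e_i$, with $\operatorname{sgn}0=1$. Define
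$$t(x)=1-x_1^*-x_2^*-x_3^*,\qquad \Sigma=\{x\in\mathbb D:t(x)=0\},\qquad \sigma^2(x)=\operatorname{Var}\Big(\sum_i|x_i|\,\xi(0,v_i)\Big).$$
Thus $\Sigma$ consists of the boundary points with at most three nonzero coordinates.

For $x\in\partial\mathbb D$, put $\phi(\theta)=\sum_j|x_j|e^{2\pi i\theta_j}$ and, with $0/0=0$,
$$G(x)=\int_{[0,1]^d}\frac{d\theta}{1-|\phi|^2},\qquad 
\Gamma(x)=\int_{[0,1]^d}\frac{\mathbb E\big|\sum_j|x_j|(\xi(0,v_j)-1)e^{2\pi i\theta_j}\big|^2}{1-|\phi|^2}\,d\theta .$$
Section 2 shows that off $\Sigma$ we have $G<\infty$ and
$$|\Gamma-\sigma^2G|\le\varepsilon^2,\qquad \Gamma\le\varepsilon^2(G-1).\tag{1}$$
Off $\Sigma$, let $\ell=1+\log(x_3^*/x_4^*)$ and $h(x)=\sqrt{(1+\log\ell)/\ell}\le1$. On $\Sigma$, let $h=0$.

**Theorem 1 (the boundary, at any disorder).** *Let $d\ge2$. There is $K=K(d,M)$ such that for every $x\in\partial\mathbb D$:*

*(a) if $\Gamma(x)\le1$, then $I_q(x)=I_a(x)$;*

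*(b) if $\Gamma(x)>1+Kh(x)$, then $I_q(x)>I_a(x)$.*

*In particular, for $x\in\Sigma$, equality holds if and only if $\sigma(x)=0$.*

For $x\in\mathbb D\setminus\Sigma$ and $t=t(x)$, define
$$H(x)=\frac{1+\log(1+x_3^*/t)}{\sqrt{(x_2^*+t)(x_3^*+t)}}\ \ge1 .$$

**Theorem 2 (order of the threshold on the closed ball).** *Let $d\ge4$ and $\rho\in(0,1]$. There are positive constants $c(d,\kappa,\rho)$ and $C(d,\kappa)$ such that for every $x\in\mathbb D\setminus\Sigma$:*

*(a) if $|x|_1\ge\rho$ and $\varepsilon^2H(x)\le c$, then $I_q(x)=I_a(x)$;*

*(b) if $\sigma^2(x)H(x)\ge C$, then $I_q(x)>I_a(x)$.*

**Corollary 3.** *Let $d\ge4$, $\kappa<1/(2d)$, and let $\mathcal K\subset\mathbb D\setminus\{0\}$ be compact. Then $I_q=I_a$ on $\mathcal K$ for all $\kappa$-elliptic laws of sufficiently small disorder if and only if $\mathcal K\cap\Sigma=\emptyset$. If $\mathcal K\subset\partial\mathbb D\setminus\Sigma$, the condition $\varepsilon^2\sup_{\mathcal K}(G-1)\le1$ suffices, whatever $\kappa$ is.*

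This contains the main theorems of both [B1] and [B2].

**Theorem 4 (the exact constant).** *Let $d\ge4$ and $\kappa,\delta>0$. Let $y\in\partial\mathbb D$ have exactly three nonzero coordinates, and put $\mathcal A(y)=4\pi\sqrt{y_1^*y_2^*y_3^*}$. There is a neighbourhood $\mathcal O$ of $y$ in $\mathbb D$ such that, for all $x\in\mathcal O\setminus\Sigma$ and all $\kappa$-elliptic laws with $\sigma(y)\ge\delta\varepsilon$,*
$$\sigma^2(y)\log\frac1{t(x)}\le(1-\delta)\mathcal A(y)\ \Longrightarrow\ I_q(x)=I_a(x),$$
$$\sigma^2(y)\log\frac1{t(x)}\ge(1+\delta)\mathcal A(y)\ \Longrightarrow\ I_q(x)>I_a(x).$$

For example, [B1, Theorem 2.9] shows that the families $\omega_\varepsilon=\alpha(1+\varepsilon\eta)$ have a critical disorder $\varepsilon_c(x)$ at each boundary point. Suppose $\sigma^2(y)=v\varepsilon^2$ with $v>0$. Theorem 4 gives
$$\varepsilon_c(x)^2\sim\frac{4\pi\sqrt{y_1^*y_2^*y_3^*}}{v\,\log(1/t(x))}\qquad\text{as }x\to y\text{ in }\partial\mathbb D\setminus\Sigma .$$

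We do not treat neighbourhoods of the origin, which are also left open in [B2], or the window $1<\Gamma\le1+Kh$.

### 1.4 Methods and inputs

The main new tool is a Lyapunov inequality (Lemma 6), which yields strict inequality without a change of measure. It uses a fractional power of a Green-function quadratic form. The form itself was used by Carmona and Hu [CH], and later in [JL], to prove localization of polymers.

The coarse graining of fractional moments follows [CV, L]. Theorem 1(a) is the classical second moment method. Section 6 combines second moments with regeneration, as in [Y, B2], but uniformly up to $\partial\mathbb D$.

Besides [V] and textbook facts, we use the following result ([RS]; see [B1, Lemma 3.5, its proof, and Remark 2.7]).

**(P)** *For $x\in\partial\mathbb D$, $I_a(x)=\sum_i|x_i|\log(|x_i|/\alpha(v_i))$. There are $z_n\in\mathbb Z^d$, with $z_n/n$ in the smallest face of $\mathbb D$ containing $x$ and $z_n/n\to x$, such that $-\frac1n\log P_{0,\omega}(X_n=z_n)\to I_q(x)$ a.s.*

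Constants $c,C$ may change from line to line. We freely reflect and permute coordinates. The symbols $\mathbf P,\mathbf E$ refer to auxiliary walks.

## 2. The directed model

The *level* of $z\in\mathbb Z^d$ is $z_1+\dots+z_d$. Fix $p\in\partial\mathbb D$ with $p_1\ge\dots\ge p_d\ge0$, and set $p_i=0$ for $i>d$. In Sections 2–4, the quantities $\sigma,G,\Gamma,\ell,h$ are evaluated at $p$. Let $S$ be the walk that takes step $e_i$ with probability $p_i$.

For a summable function $u$ on one level, write $|u|=\|u\|_1$ and
$$\mathsf Pu=\sum_{z,i}u(z)p_i\delta_{z+e_i},\qquad 
\mathsf Tu=\sum_{z,i}u(z)p_i\xi(z,e_i)\delta_{z+e_i}=\mathsf Pu+\sum_zu(z)\zeta_z .$$
The functions $\zeta_z=\sum_ip_i(\xi(z,e_i)-1)\delta_{z+e_i}$ are independent and centred. Successive applications of $\mathsf T$ use different levels, hence independent randomness. Put
$$c_n=\|\mathsf P^n\delta_0\|_2^2,\quad k_n=\mathbb E\|\mathsf P^n\zeta_0\|_2^2,\quad G_r=\sum_{n\ge0}r^nc_n,\quad\Gamma_r=\sum_{n\ge0}r^nk_n .$$
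By Parseval's identity, $G=G_1$ and $\Gamma=\Gamma_1$.

The covariances $\Xi_{ik}=\operatorname{Cov}(\xi(0,e_i),\xi(0,e_k))$ lie in $[1/M-1,M-1]\cap[-\varepsilon^2,\varepsilon^2]$, and
$$k_n=\sum_{i,k}p_ip_k\,\Xi_{ik}\,\langle\mathsf P^n\delta_{e_i},\mathsf P^n\delta_{e_k}\rangle .$$
These inner products lie in $[0,c_n]$, and their $p\otimes p$ average is $c_{n+1}$. Therefore $k_n\le\min(\varepsilon^2,M)\,c_{n+1}$ and
$$k_n=\sigma^2c_n-\vartheta_n(c_n-c_{n+1}),\tag{2}$$
where $\vartheta_n$ is a convex combination of the $\Xi_{ik}$. Summing gives (1), and also
$$1/M-1\le\sigma^2G_r-\Gamma_r\le M-1\qquad\text{whenever }G_r<\infty.\tag{3}$$
In particular, $\Gamma<1$ if $\sigma=0$, while $\Gamma=\infty$ if $\sigma>0$ and $G=\infty$.

Define
$$|z|_N=\max_{2\le i\le d}\frac{|z_i|}{\sqrt{1+Np_i}},\qquad V_N=\prod_{i=2}^d\sqrt{1+Np_i}.$$
A $|\cdot|_N$-ball of radius $R\ge1$ contains at most $(3R)^dV_N$ points of a given level. For $|w|\le1$ we have $\mathbf Ee^{w(S_{n,i}-np_i)}\le e^{np_iw^2}$, so
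$$\mathbf E\exp|S_n-np|_N\le2de\qquad(n\le N).\tag{4}$$

**Lemma 5.**

*(i) With constants depending only on $d$, $c_n\asymp1/V_n$. Hence $G=\infty$ if $p_4=0$. Otherwise $G\asymp g\ell$, where $g=(p_2p_3)^{-1/2}$.*

*(ii) Let $d\ge4$, $x\in\mathbb D\setminus\Sigma$ and $x'\in\partial\mathbb D$. If $|x'_i|\gtrsim|x_i|+1-|x|_1$ for all $i$, then $G(x')\lesssim H(x)$. The same holds with both inequalities reversed.*

*(iii) If $y$ is as in Theorem 4 and $p\to y$ with $p_4>0$, then $G(p)\sim\log(1/p_4)/\mathcal A(y)$.*

*Proof.* (i) The lower bound on $c_n$ follows from (4) and Cauchy–Schwarz. For the upper bound, use $c_n=\int|\phi|^{2n}\le\int e^{-n(1-|\phi|^2)}$ and, since $p_1\ge1/d$,
$$1-|\phi(\theta)|^2\ge\frac2d\sum_{j\ge2}p_j\big(1-\cos2\pi(\theta_j-\theta_1)\big).$$
For $1\ge a_2\ge a_3\ge a_4>0$, splitting the sum at $1/a_3$ and $1/a_4$ gives
$$\sum_{n\ge0}\prod_{i=2}^4(1+na_i)^{-1/2}\asymp\frac{1+\log(a_3/a_4)}{\sqrt{a_2a_3}}.\tag{5}$$
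The terms $n\le1/a_4$ already give this order. The factors of $V_n$ with $i>4$ are bounded for $n\le1/p_4$, so $G\asymp g\ell$.

(ii) We have $x_4^*+1-|x|_1\asymp t$, and $x_i^*+1-|x|_1\asymp x_i^*+t$ for $i=2,3$. The function $H(x)$ is the right side of (5) at $(x_2^*+t,x_3^*+t,t)$. The left side is monotone in each $a_i$, and changes by a bounded factor when the $a_i$ do.

(iii) Let $t=t(p)\asymp p_4$. Let $\tilde c_n$ be the analogue of $c_n$ for $\tilde p=(p_1,p_2,p_3)/(1-t)$. Conditioning on the number of steps in directions $i\ge4$ gives
$$(1-t)^{2n}\tilde c_n\le c_n\le\mathbf E\,\tilde c_{\,n-\mathrm{Bin}(n,t)} .$$
The binomial variable is nonzero with probability at most $nt$, and exceeds $n/2$ with probability at most $2t$. Since $\tilde c_n\le C/(n+1)$, we get $c_n=\tilde c_n+O(t)$. By (i), the terms $n>1/t$ contribute $O(1)$ to $G$. Thus $G=\sum_{n\le1/t}\tilde c_n+O(1)$.

The covariance matrix of two coordinates of a $\tilde p$-step has determinant $\tilde p_1\tilde p_2\tilde p_3$. The local limit theorem for the difference of two walks gives $n\tilde c_n\to(4\pi\sqrt{\tilde p_1\tilde p_2\tilde p_3})^{-1}$, uniformly for $\tilde p$ near $y$. ∎

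## 3. A Lyapunov inequality

Fix $r\in(0,1)$, write $\lambda=1-r$, and define
$$Q(u)=\frac1{G_r}\sum_{n\ge0}r^n\|\mathsf P^nu\|_2^2 .$$
Then $\sqrt Q$ is a Hilbert norm, monotone on nonnegative functions. Since $Q(\delta_z)=1$, we have $Q(u)\le|u|^2$.

Put $\tau=\|u\|_2^2/G_r$. We have $Q(u)=\tau+rQ(\mathsf Pu)$ and $\mathbb EQ(\zeta_z)=\Gamma_r/G_r$. For deterministic $u$, it follows that
$$\mathbb EQ(\mathsf Tu)=Q(\mathsf Pu)+\Gamma_r\tau=r^{-1}\big[Q(u)+(r\Gamma_r-1)\tau\big].\tag{6}$$

**Lemma 6.** *Suppose $r\Gamma_r=1+\delta$ with $0<\delta\le1$. Put*
$$\beta=\frac{\delta}{16M^3},\qquad\gamma=1-\beta,\qquad J(u)=|u|^{1/2}\,Q(u/|u|)^\gamma .$$
*For every finitely supported probability $u_0$ on a level,*
$$\sum_{n\ge0}\mathbb EJ(\mathsf T^nu_0)\le128M^5/\lambda .$$

*Proof.* Let $F(u)=64M^5|u|^{1/2}-J(u)\ge0$. By telescoping, it suffices to prove
$$\mathbb EF(\mathsf Tu)\le F(u)-\tfrac\lambda2J(u)\tag{7}$$
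for deterministic nonzero $u\ge0$. By homogeneity, assume $|u|=1$. Write $W=|\mathsf Tu|$, $Q'=Q(\mathsf Tu)$ and $\bar Q=\mathbb EQ'$. Then $\mathbb EW=1$, $W\le M$ and $\bar Q\le M^2$.

*Step 1: the mass.* If $r\ge1/2$, then $\Gamma_r\le4$. If $r<1/2$, then $\Gamma_r\le2\sup_nk_n\le2M$. So in both cases $1\le\Gamma_r\le2M$. Since $\operatorname{Var}W=\sigma^2G_r\tau$, (3) gives
$$\tau/M\le\operatorname{Var}W\le3M\tau .$$
Consequently
$$\mathbb E\sqrt W=1-\tfrac12\mathbb E(\sqrt W-1)^2\le1-\frac{\operatorname{Var}W}{8M}\le1-\frac{\tau}{8M^2}.\tag{8}$$

*Step 2: the variance of $Q'$.* In every environment $0\le\mathsf Tu\le M\mathsf Pu$, so $Q'\le M^2\bar Q$ by (6). Replacing $\zeta_z$ by an independent copy $\zeta_z'$ therefore changes $Q'$ by at most
$$2M\bar Q^{1/2}u(z)\,Q(\zeta_z-\zeta_z')^{1/2}.$$
The Efron–Stein inequality gives
$$\operatorname{Var}Q'\le4M^2\Gamma_r\tau\bar Q\le8M^3\tau\bar Q .$$

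*Step 3: the fractional power.* Let $\nu=2\gamma-\frac12\in(0,\frac32)$, so that $J(\mathsf Tu)=Q'^{\gamma}W^{-\nu}$. The function $(y,w)\mapsto y^{-\beta}w^{-\nu}$ is convex on $(0,\infty)^2$. Its tangent plane at $(1,1)$ gives
$$y^\gamma w^{-\nu}\ge y\,[1-\beta(y-1)-\nu(w-1)].$$
Take $y=Q'/\bar Q$ and $w=W$. Taking expectations and using Cauchy–Schwarz,
$$\mathbb EJ(\mathsf Tu)\ge\bar Q^\gamma\Big[1-\beta\frac{\operatorname{Var}Q'}{\bar Q^2}-\nu\frac{\operatorname{Cov}(Q',W)}{\bar Q}\Big]
\ge\bar Q^\gamma-\tfrac12\delta\tau\bar Q^{\gamma-1}-8M^2\tau\bar Q^{\gamma-1/2}.$$
By (6), $Q(u)/r=\bar Q-\delta\tau/r$. Concavity of $y^\gamma$ then gives $(Q(u)/r)^\gamma\le\bar Q^\gamma-\frac12\delta\tau\bar Q^{\gamma-1}$. Also $\bar Q^{\gamma-1/2}\le M$ and $r^{-\gamma}\ge1+\lambda/2$. Hence
$$\mathbb EJ(\mathsf Tu)\ge(1+\lambda/2)J(u)-8M^3\tau .$$
Subtracting this from $64M^5$ times (8) proves (7). ∎

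Given an integer $N\ge1$, partition each level into *boxes* according to the values of $\lfloor z_i/\sqrt{1+Np_i}\rfloor$, $2\le i\le d$. Call $N$ *good for $p$* if every probability $u$ supported in a single box satisfies
$$\sum_B\mathbb E\big[(\mathsf T^Nu)(B)^{1/2}\big]\le\tfrac12 ,$$
where the sum is over boxes.

For such a $u$, fix $z_0$ in its box. Let $D(B)$ be the $|\cdot|_N$-distance from $B$ to $z_0+Np$. At most $C(1+R)^d$ boxes of a level have $D(B)\le R$.

**Lemma 7.** *There is $c_*=c_*(d,M)>0$ such that, under the hypothesis of Lemma 6, $N$ is good whenever*
$$\lambda N\ge1\qquad\text{and}\qquad\Theta:=(\lambda N)^{-\beta}(G_rV_N/N)^\gamma\le c_* .$$

*Proof.* Let $u_n=\mathsf T^nu$ and let $R$ be large. For $n<N$, let $A_n$ be the event that at least half of the mass of $u_n$ lies within $|\cdot|_N$-distance $R$ of $z_0+np$. Since $\mathbb Eu_n=\mathsf P^nu$, (4) and Jensen's inequality give
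$$\mathbb E[|u_n|^{1/2};A_n^c]\le Ce^{-R/2}.$$

On $A_n$, for each $k<N$, the probability $\mathsf P^ku_n/|u_n|$ gives mass at least $1/4$ to a ball of radius $2R$, again by (4). Its squared $\ell^2$ norm is therefore at least $1/(16(6R)^dV_N)$. Since $\sum_{k<N}r^k\ge1/(2\lambda)$, we obtain
$$Q(u_n/|u_n|)\ge\frac{c_R}{\lambda G_rV_N}\quad\text{on }A_n .$$

The sequence $|u_n|^{1/2}$ is a supermartingale, so
$$\mathbb E|u_N|^{1/2}\le\mathbb E|u_n|^{1/2}\le Ce^{-R/2}+C_R(\lambda G_rV_N)^\gamma\,\mathbb EJ(u_n).$$
Average over $n<N$ and apply Lemma 6. This gives $\mathbb E|u_N|^{1/2}\le\eta$, where $\eta=Ce^{-R/2}+C_{R,M}\Theta$.

Using (4) once more, $\mathbb E[u_N(B)^{1/2}]\le\min(\eta,Ce^{-D(B)/2})$. The sum over $B$ is at most $1/2$ once $\eta$ is below a constant depending on $d$. Choose $R$ large and then $c_*$ small. ∎

**Proposition 8.** *If $p_4=0$ and $\sigma>0$, all large $N$ are good. For each $a\in(0,1]$ there is $K=K(d,M,a)$ such that, if $p_4>0$ and $\Gamma>1+Kh$, then $N=\lceil a/p_4\rceil$ is good.*

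*Proof.* The function $r\mapsto r\Gamma_r$ increases continuously from $0$ to $\Gamma$. So $r\Gamma_r=1+\delta$ has a solution in $(0,1)$ whenever $\Gamma>1+\delta$.

If $p_4=0$ and $\sigma>0$, then $\Gamma=\infty$ and $V_N\le1+N$. Taking $\delta=1$, we get $\Theta\to0$ as $N\to\infty$.

Now let $p_4>0$ and $N=\lceil a/p_4\rceil$. Constants may depend on $d,M,a$. Since $a/p_4\le N\le2/p_4$, we have $V_N\le CN/g$, and so
$$\Theta\le(\lambda N)^{-\beta}(CG_r/g)^\gamma.\tag{9}$$
We first choose a large $K_0$, and then $K\ge2K_0$.

*Case 1: $K_0h\le1$.* Take $\delta=K_0h$, so that $\Gamma\ge1+2\delta$. By (2), the bound $\vartheta_n\ge-1$ and summation by parts,
$$\frac{\delta\Gamma}3\le\Gamma-r\Gamma_r=\sum_n(1-r^{n+1})k_n\le\sigma^2(G-rG_r)+\lambda G_r .$$
By (3), $\sigma^2G\le M\Gamma$. Hence
$$\frac\delta3\le M\,\frac{G-rG_r}{G}+\lambda G_r.\tag{10}$$

Put $L=\log^+(\lambda/p_4)$. Lemma 5(i) gives
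$$G-rG_r\le C\sum_n\min\{1,\lambda(n+1)\}\frac{g}{(n+1)\sqrt{1+np_4}}\le Cg(1+L).$$
It also gives $c_n\le C((n+1)p_3)^{-1/2}$, so
$$\lambda G_r\le\min\{1,C\sqrt{\lambda/p_3}\}\le\min\{1,Ce^{(L-\ell)/2}\}\le C(1+L)/\ell .$$
For the last step, distinguish $L\ge\ell/2$ and $L<\ell/2$.

Since $G\asymp g\ell$, (10) now yields $1+L\ge c\delta\ell$. Also $\delta\ell\ge K_0$. So for large $K_0$ we have $L>0$ and $\log(\lambda N)\ge L+\log a\ge c\delta\ell/2$. By (9),
$$\Theta\le C\ell\,e^{-c\delta^2\ell}=C\ell\,(e\ell)^{-cK_0^2},$$
with $c,C$ independent of $K_0$. Fix $K_0$ so that this is at most $c_*$ for all $\ell\ge1$.

*Case 2: $K_0h>1$.* Now $\ell$ is bounded, so $G\le Cg$. Also $\Gamma>1+K/K_0\ge3$. Take $\delta=1$. By (3), $G_r/G\le3M/(\Gamma-1)$, and hence $G_r/g\le C/K$.

If $\lambda N<1$, then $r^n\ge1/e$ for $n<N$, which gives $G_r\ge cN/V_N\ge cg$. This is impossible for large $K$. Thus $\lambda N\ge1$, and (9) gives $\Theta\le(C/K)^{1/2}\le c_*$ for large $K$. ∎

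## 4. Exponential decay and proof of Theorem 1

We allow backward steps here, for later use in the interior. Let $q$ be a step law on $\mathbb V$ with
$$s=\sum_iq(-e_i)<\tfrac12,\qquad q(e_i)=(1-s)p_i.\tag{11}$$
The $j$th *record step* of the $q$-walk is the step on which it first reaches level $j$. Let $\widehat W_m$ be the $q$-expectation of the product of the weights $\xi(z,e)$ of the first $m$ record steps. If $s=0$, then $\widehat W_m=|\mathsf T^m\delta_0|$.

**Lemma 9.** *There is $c_0(d)>0$ such that, if $N$ is good for $p$ and $Ns\le c_0$, then a.s.*
$$\limsup_m\frac1m\log\widehat W_m\le-\frac1{2N}.$$

*Proof.* Before each record step, the walk makes a possibly empty excursion that starts and ends at its current highest level. These excursions are i.i.d. and independent of the directions of the record steps, which are i.i.d. with law $p$. Thus $\widehat W_m=|(\mathsf{TR})^m\delta_0|$, where $\mathsf R$ is convolution with the law of an excursion's displacement.

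An excursion has length $2k$ with probability at most $(4s)^k$. For small $c_0$, the total length $L$ of $N$ excursions therefore satisfies
$$\mathbf E[e^L;L>0]\le(1+Cs)^N-1\le CNs .$$
Let $u$ be a probability on a box. Then $(\mathsf{TR})^Nu\le\mathsf T^Nu+v$, where $v$ is the contribution of $\{L>0\}$. By (4) and Markov's inequality, $\mathbb Ev(B)\le CNs\,e^{-D(B)}$. Consequently
$$\sum_B\mathbb E\big[((\mathsf{TR})^Nu)(B)^{1/2}\big]\le\tfrac12+C\sqrt{Ns}\le\tfrac34 .$$

Split a general $u\ge0$ into its restrictions to boxes. By subadditivity of the square root, the left side is then at most $\frac34\sum_Bu(B)^{1/2}$. Independence of the levels gives $\mathbb E\widehat W_{kN}^{1/2}\le(3/4)^k$. Conclude by Borel–Cantelli, using $\widehat W_{m+1}\le M\widehat W_m$ and $2\log(4/3)>1/2$. ∎

**Proof of Theorem 1.** Take $x=p$, $u_n=\mathsf T^n\delta_0$ and $W_n=|u_n|$. If $z/n$ lies in the smallest face containing $p$, then
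$$P_{0,\omega}(X_n=z)=u_n(z)\prod_{i:\,p_i>0}\big(\alpha(e_i)/p_i\big)^{z_i}.\tag{12}$$

(b) Proposition 8 with $a=1$ provides a good $N$. Apply Lemma 9 with $s=0$. Together with (P), (12) and $u_n(z_n)\le W_n$, it gives $I_q(p)\ge I_a(p)+1/(2N)$.

(a) If $\Gamma\le1$, then (6) gives $\mathbb EQ(u_n)\le r^{-n}$ for every $r<1$. Since $W_n^2\le(n+1)^dG_rQ(u_n)$, we get $\mathbb EW_n^2=e^{o(n)}$. As $\mathbb EW_n=1$, the Paley–Zygmund inequality gives $\mathbb P(W_n\ge1/2)\ge e^{-o(n)}$.

Changing the environment on one level changes $\log W_n$ by at most $2\log M$. By McDiarmid's inequality,
$$\mathbb P(|\log W_n-\mathbb E\log W_n|>\eta n)\le2e^{-c\eta^2n}\qquad(\eta>0).$$
These two bounds and $\mathbb E\log W_n\le0$ imply $\frac1n\log W_n\to0$ a.s.

The mass of $u_n$ outside $\{|z/n-p|_1\le\eta\}$ has exponentially small mean, so it is a.s. exponentially small. By (12) and (P),
$$P_{0,\omega}(|X_n/n-p|_1\le\eta)\ge\exp\{-n(I_a(p)+O(\eta)+o(1))\}.$$
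The LDP upper bound and $\eta\downarrow0$ give $I_q(p)\le I_a(p)$.

Finally, $G=\infty$ on $\Sigma$. So the last assertion follows from the remark after (3). ∎

## 5. Strict inequality in the interior

From now on $d\ge4$ and $M=1/\kappa$. For $\theta\in\mathbb R^d$, put
$$\Lambda_0(\theta)=\log\sum_e\alpha(e)e^{\theta\cdot e},\qquad q(e)=\alpha(e)e^{\theta\cdot e-\Lambda_0(\theta)},\qquad\mathbf m=\nabla\Lambda_0(\theta).$$
For a path $b$, let $|b|$ be its length and $\Delta b$ its displacement. Let $q(b)$ and $\xi(b)$ be the products of $q$ and $\xi$ over its steps. For $b$ starting at $0$,
$$P_{0,\omega}(b)=q(b)\,\xi(b)\,e^{|b|\Lambda_0(\theta)-\theta\cdot\Delta b}.\tag{13}$$

Suppose $\mathbf m\ne0$ has nonnegative coordinates, and define $s,p$ by (11). The coordinates of $p$ need no longer be ordered. Since $\mathbf m_i=q(e_i)-q(-e_i)$,
$$\mathbf m_i\le p_i\le2(\mathbf m_i+s),\qquad|p-\mathbf m|_1=2s=1-|\mathbf m|_1,\qquad s\le\frac d\kappa\min_jp_j.\tag{14}$$
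For the last bound, note that $q(e)q(-e)e^{2\Lambda_0}\in[\kappa^2,1]$. Hence $q(-e_i)\le e^{-\Lambda_0}\le q(e_j)/\kappa$ for all $i,j$.

**Proposition 10.** *There are $c_1,K_1>0$ such that every $x\in\mathbb D\setminus\Sigma$ with $1-|x|_1\le c_1$ has an associated point $\check x\in\partial\mathbb D$ with*
$$|\check x_i|\asymp|x_i|+1-|x|_1,\qquad|\check x-x|_1=1-|x|_1,$$
*for which $\Gamma(\check x)>1+K_1h(\check x)$ implies $I_q(x)>I_a(x)$. All constants depend only on $d,\kappa$.*

*Proof.* On the boundary, take $\check x=x$ and use Theorem 1. For interior $x$, reflect so that all $x_i\ge0$. Choose $\theta$ with $\mathbf m=x$, and put $\check x=p$. The displayed properties follow from (14).

Let $I_0=\theta\cdot x-\Lambda_0(\theta)$ and $A_n=\{|X_n/n-x|_1\le\eta\}$, with $\eta$ small. A path $b$ in $A_n$ has at least $m=\lfloor n(1-2s-\eta)\rfloor$ record steps. So $\xi(b)$ is within a factor $M^{n-m}$ of the product of the weights of its first $m$ record steps. That product has mean one, since these steps start from distinct sites. By (13),
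$$P_{0,\omega}(A_n)\le e^{-nI_0+O(n\eta)}M^{n-m}\widehat W_m,\qquad 
P_0(A_n)\ge e^{-nI_0+O(n\eta)}M^{m-n}\,\mathbf P^q(A_n).$$
Here $\mathbf P^q(A_n)\to1$. Suppose $N$ is good for $p$ and $Ns\le c_0$. Lemma 9, the two LDPs and $\eta\downarrow0$ give
$$I_q(x)-I_a(x)\ge\frac{1-2s}{2N}-4s\log M .$$
This is positive once $Ns$ is below a constant depending on $d,\kappa$.

For $N=\lceil a/p_4^*\rceil$, (14) gives $Ns\le s+ad/\kappa$. Choose $a$ and $c_1$ small, and take $K_1\ge K(d,M,a)$ from Proposition 8. ∎

## 6. Equality in the interior

**Proposition 11.** *There are $\varepsilon_0,c,C>0$, depending only on $d,\kappa,\rho$, with the following property. Let $\varepsilon\le\varepsilon_0$, $x\in\mathbb D\setminus\Sigma$ and $|x|_1\ge\rho$. Put $\bar s=1-|x|_1+\sqrt\varepsilon$. There is $\hat x\in\partial\mathbb D$ with*
$$|\hat x_i|\ge c(|x_i|+1-|x|_1),\qquad|\hat x-x|_1\le C\bar s,$$
*such that $I_q(x)=I_a(x)$ whenever*
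$$\sigma^2(\hat x)G(\hat x)+\varepsilon^2+C\bar s\,\varepsilon^2G(\hat x)\big(1+\varepsilon^2G(\hat x)\big)<1.\tag{15}$$

On the boundary, take $\hat x=x$ and use (1) and Theorem 1(a). The rest of this section treats interior $x$.

### 6.1 Bridges

A level $j\ge1$ is a *cut level* of a path if the path never steps from level $j$ to level $j-1$. A *bridge of height $j\ge1$* goes from $0$ to level $j$, with all points but the last in levels $0,\dots,j-1$. It is *irreducible* if none of $1,\dots,j-1$ is a cut level.

A pair of bridges of the same height $j$ is irreducible if none of $1,\dots,j-1$ is a cut level of both. Bridges, and pairs of bridges of equal height, factor uniquely into irreducible ones. The factors use the environment on disjoint sets of levels. A single step, or a pair of single steps, is called *trivial*.

**Lemma 12.** *Let $q$ satisfy (11) with $s\le s_0<1/2$. There are $a_0,C>0$, depending only on $s_0$, such that:*

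*(i) The hitting times of the cut levels split the $q$-walk into independent pieces. The initial piece $b_0$ satisfies $\mathbf Ee^{a_0|b_0|}\le C$. Each later piece equals a given irreducible bridge $b$ with probability $q(b)$.*

*(ii) The sum of $q(b)q(b')e^{a_0(|b|+|b'|)}$ over nontrivial irreducible pairs is at most $Cs$. So is the sum of $q(b)e^{a_0|b|}$ over nontrivial irreducible bridges.*

*Proof.* The level process is a $\pm1$ walk. It never goes below its starting point with probability $\chi_0=(1-2s)/(1-s)$.

Take two independent $q$-walks and set $j_0=1$. Let $j_{k+1}$ be the least $j>j_k$ such that one of the walks goes below level $j_k$ between its hitting times of $j_k$ and $j$. The increments $j_{k+1}-j_k$ are i.i.d. until the first infinite one. Each is infinite with probability $\chi_0^2$, and lies in $(n,\infty)$ with probability at most $2(s/(1-s))^n$.

The last finite $j_k$ is a common cut level. Hence the first common cut level has uniformly exponential tails. So do its hitting times, since the levels have drift at least $1-2s_0$. The same holds for one walk.

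The first pieces of one walk are $b_0,\dots,b_k$ with probability $\chi_0q(b_0)\cdots q(b_k)$. This gives (i).

Similarly, condition both walks to stay in nonnegative levels. The pair of paths up to the first common cut level then has law $q(b)q(b')$. This proves (ii) with $C$ in place of $Cs$, which suffices unless $s$ is small.

A nontrivial irreducible pair with $k\ge1$ backward steps has height at most $k+1$, and so total length at most $6k$. Counting level paths bounds the sum in (ii) by $\sum_{k\ge1}(Cs)^k$, which is $O(s)$ for small $s$. Single bridges are treated in the same way. ∎

### 6.2 Choice of the tilt

Let $\Lambda_q\le\Lambda_a$ be the limits of $\frac1n\log E_{0,\omega}e^{\theta\cdot X_n}$ and $\frac1n\log E_0e^{\theta\cdot X_n}$. By Varadhan's lemma they are the convex conjugates of $I_q$ and $I_a$. For $\varepsilon\le1/2$ we have $e^{-2\varepsilon}\le\xi\le e^{2\varepsilon}$, so $|\Lambda_a-\Lambda_0|\le2\varepsilon$.

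Choose $\theta\in\partial I_a(x)$, so that $x\in\partial\Lambda_a(\theta)$. The Hessian of $\Lambda_0$ is at most the identity. Hence for all $v$,
$$v\cdot x\le\Lambda_a(\theta+v)-\Lambda_a(\theta)\le4\varepsilon+v\cdot\mathbf m+|v|_2^2/2 .$$
Taking $v=x-\mathbf m$ gives $|x-\mathbf m|_2^2\le8\varepsilon$.

Reflect so that all $\mathbf m_i\ge0$, and take $\hat x=p$. By (14), $s+|p-x|_1\le C\bar s$, and $s\le\frac12-\frac\rho4$ for small $\varepsilon_0$. We use Lemma 12 with $s_0=\frac12-\frac\rho8$, and assume $16\varepsilon\le a_0$.

Write $\bar\xi(b)=\mathbb E\xi(b)$. The weights $q(b)$ of irreducible bridges sum to one. So there is a unique $\psi\in[-2\varepsilon,2\varepsilon]$ for which
$$\Pi(b)=q(b)\,\bar\xi(b)\,e^{-\psi|b|}$$
is a probability on irreducible bridges. The same formula defines $\Pi$ on all bridges. It is multiplicative under concatenation, and $\Pi(b)\le q(b)e^{4\varepsilon|b|}$. Put
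$$w(b)=\frac{\xi(b)}{\bar\xi(b)},\qquad Z_j=\sum_{b\text{ bridge of height }j}\Pi(b)w(b),\qquad\Psi=\Lambda_0(\theta)+\psi .$$
By the renewal theorem, $\mathbb EZ_j$ has a positive limit. By (13),
$$Z_j\le\sum_{n\ge j}e^{-n\Psi}E_{0,\omega}e^{\theta\cdot X_n}.\tag{16}$$
Taking expectations shows that $\Lambda_a(\theta)\ge\Psi$.

For the converse, split the $q$-walk as in Lemma 12(i), and sum over the number of pieces completed by time $n$. Bound the factor $\xi(\cdot)e^{-\psi|\cdot|}$ on the initial piece and on the unfinished piece by $e^{4\varepsilon(\text{full length of the piece})}$. Each complete piece in between contributes $\sum\Pi(b)=1$. This gives $e^{-n\Psi}E_0e^{\theta\cdot X_n}\le C(n+1)$. Thus $\Lambda_a(\theta)=\Psi$.

This argument applies to all $\theta'$ near $\theta$. So, locally, $\Lambda_a$ solves
$$\sum_{b\text{ irreducible}}P_0(b)\,e^{\theta'\cdot\Delta b-\Lambda_a(\theta')|b|}=1 .$$
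By Lemma 12(ii) and the implicit function theorem, $\Lambda_a$ is differentiable at $\theta$, and
$$x=\nabla\Lambda_a(\theta)=\sum_ef(e)\,e,\qquad f(e)=\frac{\mathbf E_\Pi[\text{number of }e\text{-steps in }b]}{\mathbf E_\Pi|b|}.$$

Under $q$, given the level path, the forward steps are i.i.d. with law $p$. The bound $\Pi(b)\le q(b)e^{4\varepsilon|b|}$ and Lemma 12(ii) therefore give $f(e_i)\le Cp_i$ and $\sum_if(-e_i)\le Cs$. Also $1-|x|_1\le1-\sum_ix_i=2\sum_if(-e_i)$. By (14),
$$|x_i|+1-|x|_1\le C(p_i+s)\le Cp_i .$$
So $\hat x$ has the two displayed properties in Proposition 11.

### 6.3 The second moment

Assume (15), and write $\sigma,G$ for their values at $p$.

Two independent $\Pi$-renewal processes of heights have a common renewal a.s., because $\sum_j(\mathbb EZ_j)^2=\infty$. Thus $\Pi(b)\Pi(b')$ is a probability on irreducible pairs. Let $\mu$ be the resulting law of $\Delta b-\Delta b'$. It is symmetric and lives on level $0$.

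For $\varphi\ge0$ on level $0$, define the positive operator
$$\mathsf K\varphi(z)=\sum_{(b,b')\text{ irreducible}}\Pi(b)\Pi(b')\,\mathbb E[w(z+b)w(b')]\,\varphi(z+\Delta b-\Delta b').$$
Factoring pairs of bridges at their common cut levels gives
$$\sum_{j=1}^n\mathbb EZ_j^2\le\sum_{k=1}^n(\mathsf K^k1)(0).\tag{17}$$

The trivial pair $(e_i,e_k)$ has probability $\chi p_ip_k$, where $\chi=(1-s)^2e^{-2\psi}\in[c,1]$. For this pair, $\operatorname{Cov}(w(z+b),w(b'))=\Xi_{ik}1_{z=0}$.

Let $\mathcal E(z)$ be the sum of $\Pi(b)\Pi(b')\,|\operatorname{Cov}(w(z+b),w(b'))|$ over nontrivial irreducible pairs. Each covariance vanishes for all but $|b||b'|$ values of $z$, and $|w(b)-1|\le4\varepsilon|b|e^{4\varepsilon|b|}$. Lemma 12(ii) gives $\sum_z\mathcal E(z)\le Cs\varepsilon^2$. Moreover,
$$\mathsf K\varphi\le\mu*\varphi+\delta_0\,\chi\sum_{i,k}p_ip_k\Xi_{ik}\varphi(e_i-e_k)+\|\varphi\|_\infty\,\mathcal E.\tag{18}$$

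Let $U=\sum_{n\ge0}\mu^{*n}$. Keeping only the trivial pairs shows that the Fourier transform of $\mu$ satisfies $1-\hat\mu\ge\chi(1-|\phi|^2)$. Hence $U\le U(0)\le G/\chi$. Evaluating $U-\mu*U=\delta_0$ at $0$ gives $\sum_z\mu(z)(U(0)-U(z))=1$, and so
$$\chi\sum_{i,k}p_ip_k\big(U(0)-U(e_i-e_k)\big)\le1.\tag{19}$$

Put $D=U(0)\sum_z\mathcal E(z)$, so that $D\le C'\bar s\varepsilon^2G$. Take $C\ge4C'$ in (15). Then $D\le1/4$, and for some $\eta\in(0,1/2]$,
$$(1+\eta)\sigma^2G+\varepsilon^2+2\varepsilon^2GD\le1.\tag{20}$$
Define
$$\varphi=\eta+U/U(0)+2\,U*\mathcal E .$$
Then $\eta\le\varphi\le2$ and $\varphi-\mu*\varphi=\delta_0/U(0)+2\mathcal E$.

Write $\varphi=(1+\eta)-(1-U/U(0))+2U*\mathcal E$. Using $\sum p_ip_k\Xi_{ik}=\sigma^2$, $|\Xi_{ik}|\le\varepsilon^2$, (19) and (20), we get
$$\chi\sum_{i,k}p_ip_k\Xi_{ik}\varphi(e_i-e_k)\le\chi(1+\eta)\sigma^2+\frac{\varepsilon^2}{U(0)}+2\chi\varepsilon^2D\le\frac1{U(0)} .$$
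By (18), $\mathsf K\varphi\le\varphi$. Therefore $\mathsf K^k1\le2/\eta$ for all $k$, and (17) gives $\liminf_j\mathbb EZ_j^2<\infty$.

By Paley–Zygmund, $\limsup_jZ_j>0$ with positive probability. Since $\Lambda_q$ is deterministic, (16) forces $\Lambda_q(\theta)\ge\Psi=\Lambda_a(\theta)$.

Thus $\Lambda_q\le\Lambda_a$ everywhere, with equality at $\theta$. It follows that $\emptyset\ne\partial\Lambda_q(\theta)\subset\partial\Lambda_a(\theta)=\{x\}$. Hence
$$I_q(x)=\theta\cdot x-\Lambda_q(\theta)=I_a(x).$$
This proves Proposition 11. ∎

## 7. Proofs of Theorems 2 and 4 and Corollary 3

The triangle inequality in $L^2(\mathbb P)$ gives
$$\sigma(x)\le\varepsilon\le M,\qquad|\sigma(x)-\sigma(x')|\le\varepsilon|x-x'|_1.\tag{21}$$

**Theorem 2(a).** Since $H\ge1$, the hypothesis makes $\varepsilon$ small. Proposition 11 and Lemma 5(ii) give
$$\sigma^2(\hat x)G(\hat x)\le\varepsilon^2G(\hat x)\le C\varepsilon^2H(x).$$
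So (15) holds when $\varepsilon^2H(x)$ is small enough. ∎

**Theorem 2(b).** We have $H\le(1+\log(1/t))/t\le t^{-2}$. If $\sigma^2(x)H(x)\ge C$ with $C$ large, then $1-|x|_1\le t\le M/\sqrt C$, so Proposition 10 applies. By (21),
$$\sigma(\check x)\sqrt{H(x)}\ge\sqrt C-Mt\sqrt{H(x)}\ge\sqrt C-M .$$
By Lemma 5(ii) and (3), $\Gamma(\check x)\ge c(\sqrt C-M)^2-M$. This exceeds $1+K_1$ for large $C$. ∎

**Corollary 3.** The function $H$ is bounded on compact sets that avoid $\Sigma$, so Theorem 2(a) gives sufficiency.

Conversely, let $x\in\mathcal K\cap\Sigma$. Take i.i.d. fair signs $\eta_z$ and set $\omega(z,\pm v_i)=(1\pm\varepsilon\eta_z)/(2d)$. This law has disorder $\varepsilon$, is $\kappa$-elliptic for small $\varepsilon$, and has $\sigma(x)=\varepsilon>0$. Theorem 1 gives $I_q(x)>I_a(x)$.

The last assertion follows from (1) and Theorem 1(a). ∎

The same environment, built from any $x\in\mathbb D$, has $\sigma(x)=\varepsilon|x|_1$. So the two bounds in Theorem 2 match up to constants.

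**Theorem 4.** Take any sequence of points $x\to y$ in $\mathbb D\setminus\Sigma$ and of admissible laws, all satisfying the same one of the two hypotheses. It suffices to show that the corresponding conclusion holds eventually. By (21) and $\sigma(y)\ge\delta\varepsilon$, we have $\sigma(x')=(1+o(1))\sigma(y)$ whenever $x'\to y$.

Under the first hypothesis, $\varepsilon^2\log(1/t)$ is bounded. Thus $\varepsilon\to0$, $\bar s\to0$ and $\hat x\to y$. Also $\hat x_4^*\ge ct$, so Lemma 5(iii) gives
$$G(\hat x)\le(1+o(1))\log(1/t)/\mathcal A(y).$$
In particular $\varepsilon^2G(\hat x)$ is bounded. The left side of (15) is at most $1-\delta+o(1)$, and Proposition 11 gives equality.

Under the second hypothesis, $\check x\to y$ and $\check x_4^*\asymp t$. Hence $h(\check x)\to0$ and $G(\check x)\sim\log(1/t)/\mathcal A(y)\to\infty$. By (1) and $\varepsilon\le\sigma(y)/\delta$,
$$\Gamma(\check x)=(1+o(1))\,\sigma^2(y)G(\check x)\ge1+\delta-o(1).$$
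Proposition 10 gives strict inequality. ∎

## References

[B1] R. Bazaes, C. Mukherjee, A. F. Ramírez, S. Saglietti, *The effect of disorder on quenched and averaged large deviations for random walks in random environments: boundary behavior*, arXiv:2101.04606. Numbering refers to the January 2021 version.

[B2] R. Bazaes, C. Mukherjee, A. F. Ramírez, S. Saglietti, *Quenched and averaged large deviations for random walks in random environments: the impact of disorder*, Ann. Appl. Probab. 33 (2023); arXiv:1906.05328.

[BCT] Q. Berger, F. Caravenna, N. Turchi, *Strong disorder for stochastic heat flow and 2D directed polymers*, arXiv:2508.02478.

[BL] Q. Berger, H. Lacoin, *The high-temperature behavior for the directed polymer in dimension 1+2*, arXiv:1506.09055.

[C] J. Chen, *Velocity surface disorder of large deviation rates for high-dimensional random walk in strongly mixing environment*, arXiv:2409.06581.

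[CH] P. Carmona, Y. Hu, *Strong disorder implies strong localization for directed polymers in a random environment*, arXiv:math/0601670.

[CV] F. Comets, V. Vargas, *Majorizing multiplicative cascades for directed polymers in random media*, ALEA 2 (2006).

[JL] S. Junk, H. Lacoin, *Strong disorder and very strong disorder are equivalent for directed polymers*, arXiv:2402.02562.

[L] H. Lacoin, *New bounds for the free energy of directed polymers in dimension 1+1 and 1+2*, arXiv:0901.0699.

[RS] F. Rassoul-Agha, T. Seppäläinen, *Quenched point-to-point free energy for random walks in random potentials*, Probab. Theory Related Fields 158 (2014); arXiv:1202.2584.

[S] *Sharp behavior of the free energy for the two-dimensional directed polymer model*, arXiv:2605.30707.

[V] S. R. S. Varadhan, *Large deviations for random walks in a random environment*, Comm. Pure Appl. Math. 56 (2003), 1222–1245.

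[Y] A. Yilmaz, *Equality of averaged and quenched large deviations for random walks in random environments in dimensions four and higher*, Probab. Theory Related Fields 149 (2011), 463–491.

[YZ] A. Yilmaz, O. Zeitouni, *Differing averaged and quenched large deviations for random walks in random environments in dimensions two and three*, arXiv:0910.1169.
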